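\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short construction of a triple junction]{A short construction of a minimizing triple junction on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Alikakos and Geng that the Allen--Cahn system
\[
\Delta u-W_u(u)=0,\qquad u:\R^2\to\R^2,
\]
with three wells, equal surface tensions $\sigma$ and no symmetry, has an entire minimizing solution with a triple junction structure. Brouwer's theorem provides a disk of fixed size that the three phases share equally. A comparison with a straight interface shows that every larger concentric circle has action at least $3\sigma$, up to an integrable error. This bounds the radial derivative in $L^2$ and determines the behavior at infinity. The proof uses neither $\Gamma$-convergence nor the theory of minimal partitions.
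\end{abstract}

\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{eq}
\Delta u-W_u(u)=0,\qquad u:\R^2\to\R^2,
\end{equation}
under the hypotheses of Alikakos and Geng \cite{AG}:
\begin{enumerate}
\item[(H1).] $W\in C^2(\R^2;[0,\infty))$ vanishes exactly at three points $a_1,a_2,a_3$, the matrices $W_{uu}(a_i)$ are positive definite, and there is $M$ such that $W_u(u)\cdot u>0$ for $|u|>M$.
\item[(H2).] For $i\ne j$, the \emph{action} $\int_\R\left(\frac12|U'|^2+W(U)\right)dt$ has a minimizer $U_{ij}$ among curves with $U(-\infty)=a_i$ and $U(+\infty)=a_j$. The minimum is the same number $\sigma>0$ for all pairs.
\end{enumerate}
The associated energy is
\[
J(u,\Omega):=\int_\Omega e(u)\,dz,\qquad e(u):=\tfrac12|\nabla u|^2+W(u).
\]

\begin{definition}
A solution $u$ of \eqref{eq} is \emph{minimizing} if $J(u,\Omega)\le J(u+v,\Omega)$ whenever $\Omega\subset\R^2$ is open and bounded and $v\in C_0^1(\Omega;\R^2)$.
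\end{definition}

To describe the sharp interface, fix unit vectors $b_1,b_2,b_3$ with sum zero and set
\[
D_i:=\{z:\ z\cdot b_i>|z|/2\},\qquad u_0:=\sum_{i=1}^3a_i\chi_{D_i}.
\]
Then $\cP=\{D_1,D_2,D_3\}$ is the classical minimal partition of the plane into sectors of angle $\frac{2\pi}3$ (see \cite{LM}). Its boundary $\partial\cP$ is the \emph{triod} formed by the rays from $0$ through $-b_1,-b_2,-b_3$.

Our purpose is to prove the main theorem of \cite{AG}, in the following form.

\begin{theorem}\label{thm:main}
Assume (H1), (H2) and let $\gamma>0$. There are a constant $C_0=C_0(\gamma,W)$ and a bounded entire minimizing solution $u$ of \eqref{eq} with these properties.
\begin{enumerate}
\item[a.] Every circle $\{|z|=r\}$, $r>0$, contains a point $P(r)$ with $|u(P(r))-a_1|\le\gamma$.
\item[b.] There are points $Q_j,R_j$ $(j\ge1)$, any two of which are at least $6C_0$ apart, with
\[
|u(Q_j)-a_2|\le\gamma,\qquad |u(R_j)-a_3|\le\gamma,\qquad |Q_j|,\,|R_j|\le 32jC_0.
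\]
\item[c.] Within distance $C_0$ of each $Q_j$ and of each $R_j$ there is a point where $|u-a_1|\le\gamma$.
\item[d.] As $r\to\infty$, we have $u(r\,\cdot)\to u_0$ in $L^1_{loc}(\R^2)$, and
\[
\frac1r\int_0^ru(s\xi)\,ds\to a_i\qquad\text{for }\xi\in\Sp^1\cap D_i,
\]
uniformly on compact subsets of $\Sp^1\setminus\partial\cP$.
\end{enumerate}
\end{theorem}

In \cite{AG}, $\gamma$ is small, and the limits in (d) are taken along sequences on which the orientation of $\cP$ may depend. These restrictions are not needed here. The solution in Theorem \ref{thm:main} will be a translate of the following one.

\begin{theorem}\label{thm:est}
Assume (H1), (H2). There are a bounded entire minimizing solution $u$ of \eqref{eq} and a constant $C=C(W)$ such that, for all $r>0$,
\begin{gather}
\big|J(u,B(0,r))-3\sigma r\big|\le C,\label{energy}\\
\int_{\Sp^1}|u(r\xi)-u_0(\xi)|^2\,d\xi\le Cr^{-1/2}.\label{rate}
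\end{gather}
Moreover, $u(r\xi)\to u_0(\xi)$ as $r\to\infty$, uniformly on compact subsets of $\Sp^1\setminus\partial\cP$.
\end{theorem}

The first triple junction was found by Bronsard, Gui and Schatzman \cite{BGS} among maps with the symmetries of an equilateral triangle; see \cite{AFS} for the equivariant theory. Fusco \cite{F} kept only the rotations. He bounded the action on circles about the origin from below and compared the result with the energy of a test map. We borrow this strategy. In his setting, symmetry supplies the center and guarantees that a circle which meets one phase meets all of them. Our task is to find a substitute for it.

Symmetry was removed independently by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. The first proof localizes the diffuse interface by means of a variational maximum principle and density estimates, selects a center by a combinatorial induction, and identifies the blow-downs through $\Gamma$-convergence and minimal cones. The second allows unequal tensions and assumes that the connections are unique. It combines $\Gamma$-convergence with an equipartition estimate and a rigidity theorem for two-phase minimizers. Uniqueness of the blow-down is due to Geng \cite{G1}, who obtained finer asymptotics for nondegenerate connections in \cite{G2}.

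Two later papers of Geng shorten parts of this program in related settings. In \cite{G3}, blow-downs on a half-plane are classified by cone comparison for the limiting partition. In \cite{G5}, a quadruple junction in $\R^3$ is constructed by showing that closeness to the cone passes from one scale to a smaller one, a scheme that is equally natural on the plane. Both rest on $\Gamma$-convergence, and \cite{G5} also on the classification and regularity of minimizing partitions. For special potentials there are direct constructions, by an explicit formula \cite{G4} or by a first order equation \cite{AFWY}.

The proof below never passes to a sharp interface problem, and it needs no density estimate or maximum principle. Its outside ingredients are the direct method, $C^{1,\alpha}$ estimates for Poisson's equation, and Brouwer's theorem. We minimize $J$ on a large disk, with boundary values resembling $u_0$, and argue in three steps.

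The first step is an alternative for a circle of radius $r$. Either its action is at least $3\sigma-Cr^{-4/3}$, or one phase is nearly absent from it. In the latter case a single straight interface fills it in with energy $2\sigma r+o(r)$. A suitable choice of the large disk makes this comparison available even for circles that cross its boundary, at the price of an extra $\frac12\sigma r+1$.

The second step locates the junction. There is a disk of fixed large radius $L$ in which the three phases have equal mass. By the sharp Poincar\'e inequality, its energy is at least $(\frac83-o(1))\sigma L$. Since $\frac83>2+\frac12$, the first case of the alternative holds at radius $L$. The energy then grows at a rate close to $3\sigma$, so the first case holds at all larger radii as well.

The third step compares this with the upper bound $3\sigma r+C$. Only a bounded amount of energy is left for the radial derivative. Integrating along rays from infinity gives \eqref{rate}, which in turn keeps the center away from the boundary.

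The equality of the tensions enters through the numerical constants above, and we make no claim about the unequal case treated in \cite{AG2,SS}.

Section \ref{sec:prelim} collects the elementary tools. Section \ref{sec:circle} contains the first step and Section \ref{sec:center} the other two. The theorems are deduced in Section \ref{sec:proof}, and the test map is constructed in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $B(z,r)$ for the open disk with center $z$ and radius $r$. The letters $c,C$ stand for positive constants that depend only on $W$. We enlarge $M$ so that $|U_{ij}|\le M$. By (H1),
\begin{equation}\label{Wquad}
c\min_i|p-a_i|^2\le W(p)\le C\min_i|p-a_i|^2\qquad\text{for }|p|\le3M.
\end{equation}

If $I$ is an interval or a circular arc, let $\cA(v,I):=\int_I\left(\frac12|v'|^2+W(v)\right)$, where derivative and integral refer to arclength. Let $d(p,q)$ be the infimum of this action over all curves from $p$ to $q$ defined on compact intervals. This is the usual degenerate metric (cf. Baldo \cite{B}). Traversing a segment at constant speed gives
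\begin{equation}\label{dLip}
d(p,q)\le|p-q|\max_{[p,q]}\sqrt{2W}.
\end{equation}
In particular $d$ is continuous, and $d(a_i,a_j)=\sigma$ for $i\ne j$ by (H2). We measure the presence of the phases by
\[
f_i(p):=\Big(1-\frac2\sigma\,d(p,a_i)\Big)^+,\qquad \Phi(p):=\frac\sigma2\sum_{i=1}^3f_i(p)\,b_i.
\]

\begin{lemma}\label{lem:f}
At each point at most one $f_i$ is nonzero. For $|p|\le M$,
\begin{equation}\label{fquad}
c|p-a_i|^2\le1-f_i(p)\le\frac2\sigma\,d(p,a_i)\le C|p-a_i|^2.
\end{equation}
For a locally Lipschitz map $v$ of one or two variables,
\begin{equation}\label{MM}
\frac\sigma2\sum_i|\nabla(f_i\circ v)|\le\sqrt{2W(v)}\,|\nabla v|\le e(v)\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the triangle inequality. For small $\delta\le|p-a_i|$, a curve from $a_i$ to $p$ crosses the annulus $\frac\delta2\le|q-a_i|\le\delta$, where $\sqrt{2W}\ge c\delta$. This gives the lower bound in \eqref{fquad}. The upper bound follows from \eqref{Wquad} and \eqref{dLip}. Finally, \eqref{MM} follows from \eqref{dLip} and the first claim, because $\nabla(f_i\circ v)=0$ a.e. on $\{f_i\circ v=0\}$.
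\end{proof}

The connection $U=U_{ij}$ solves $U''=W_u(U)$ and has finite action, so $\frac12|U'|^2=W(U)$. By uniqueness for this equation it never reaches a well. Hence $\alpha(t):=\cA(U,(-\infty,t))$ is strictly increasing. We translate $U$ so that $\alpha(0)=\frac\sigma2$.

\begin{lemma}\label{lem:U}
We have $d(U(t),a_i)=\alpha(t)$ and $d(U(t),a_j)=\sigma-\alpha(t)$. As $t\to\pm\infty$, $U$ approaches its limits and $U'$ approaches $0$ exponentially fast.
\end{lemma}

\begin{proof}
The two distances are at most the stated values and their sum is at least $\sigma$, so equality holds. For $t\ge0$, $U(t)$ is therefore at $d$-distance at least $\frac\sigma2$ from the wells other than $a_j$. Thus $\sigma-\alpha\le C|U-a_j|^2\le CW(U)\le C\alpha'$. It follows that $\sigma-\alpha$ decays exponentially, and so do $|U-a_j|^2$ and $|U'|^2=2W(U)$. The case $t\le0$ is the same.
\end{proof}

Placing the three connections along the triod produces our test map. The verification is in Appendix \ref{app}.

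\begin{lemma}\label{lem:g}
There is $g\in C^2(\R^2;\R^2)$ with $|g|\le M$ and the following properties.
\begin{enumerate}
\item[(i)] $|g(z)-a_i|\le Ce^{-c\dist(z,\partial D_i)}$ in $D_i$, and $f_i(g(z))>0$ if $z\in D_i$ and $|z|\ge C$.
\item[(ii)] $J(g,B)\le3\sigma\rho+C$ for every disk $B$ of radius $\rho$ that contains $0$.
\item[(iii)] $J(v,B)\ge\frac{\sqrt3}2J(g,B)-C$ for every disk $B$ and every Lipschitz map $v$ with $v=g$ on $\partial B$.
\end{enumerate}
\end{lemma}

We also need an $L^1$ Poincar\'e inequality with its best constant. Sharp inequalities of this type on balls go back to Cianchi \cite{C}. The short proof included here is the rotation argument of Maurey and Pisier \cite{P}, carried out on a sphere.

\begin{lemma}\label{lem:P}
If $f$ is a Lipschitz function on a disk $B$ of radius $r$, then
\[
\fint_B\fint_B|f(x)-f(y)|\,dx\,dy\le\frac1{4r}\int_B|\nabla f|.
\]
\end{lemma}

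\begin{proof}
We may assume that $B=B(0,1)$ and that $f$ is smooth. Define $F(X):=f(X_1,X_2)$ on $\Sp^3\subset\R^4$. If $X$ is uniformly distributed on $\Sp^3$, then $(X_1,X_2)$ is uniformly distributed on $B$. Let $V$ be uniform on the two-sphere of unit vectors orthogonal to $X$, and put $X(t):=X\cos t+V\sin t$. For every $t$ the pair $(X(t),X'(t))$ has the same law as $(X,V)$. Therefore, for $t\ge0$,
\[
\mathbb E|F(X(t))-F(X)|\le t\,\mathbb E|\nabla_{\Sp^3}F(X)\cdot V|=\frac t2\,\mathbb E|\nabla_{\Sp^3}F(X)|\le\frac t{2\pi}\int_B|\nabla f|.
\]
Two independent uniform points of $\Sp^3$, conditioned to be at geodesic distance $t$, have the law of $(X,X(t))$. Their mean distance is $\frac\pi2$ by antipodal symmetry, and the claim follows.
\end{proof}

\section{Lower bound on circles}\label{sec:circle}

In this section $B$ is a disk of radius $r\ge2$, the map $v:\partial B\to\R^2$ is Lipschitz with $|v|\le M$, and $T:=\cA(v,\partial B)$.

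\begin{lemma}\label{lem:arcs}
If $T\le\frac72\sigma$, then $\partial B$ is a disjoint union of three arcs $I_1,I_2,I_3$, some possibly empty, such that
\begin{equation}\label{arcs}
|v-a_i|^2\le CW(v)\qquad\text{on }I_i.
\end{equation}
\end{lemma}

\begin{proof}
The sets $S_i:=\{z\in\partial B:\ d(v(z),a_i)\le\frac\sigma{20}\}$ are compact and disjoint. By \eqref{Wquad} and \eqref{fquad}, it suffices to arrange that $I_i$ misses $S_j$ for $j\ne i$. If at most one $S_i$ is nonempty, one arc will do.

Otherwise, cut the circle into finitely many arcs, each meeting exactly one $S_i$, and merge neighbors that meet the same set. Suppose that $N$ arcs remain. Passing from $S_i$ to $S_j$ costs an action of at least $\frac9{10}\sigma$, so $\frac9{10}\sigma N\le\frac72\sigma$ and $N\le3$. Any two of the arcs are then neighbors, so they meet different sets.
\end{proof}

\begin{proposition}\label{prop:alt}
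At least one of the following holds.
\begin{enumerate}
\item[(A)] $T\ge3\sigma-Cr^{-4/3}$.
\item[(B)] $v$ has a Lipschitz extension $w$ to $\overline B$ with $J(w,B)\le2\sigma r+Cr^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $T<3\sigma$ and $B=B(0,r)$. Take the arcs of Lemma \ref{lem:arcs} and put $\ell:=r^{2/3}$.

\emph{Case 1: all three arcs have length at least $\ell$.} Divide each $I_i$ into three equal parts. By \eqref{fquad} and \eqref{arcs}, each part $I'$ contains a point where
\begin{equation}\label{third}
d(v,a_i)\le\frac C\ell\,\cA(v,I').
\end{equation}
Choose such points in the six outer thirds. They bound three arcs, one around each common endpoint of two of the $I_i$, and each of these arcs has action at least $\sigma-C/\ell$. Since $T<3\sigma$, the middle thirds have action at most $C/\ell$. By \eqref{third} again, the middle third of $I_i$ contains a point where $d(v,a_i)\le C/\ell^2$. Cutting the circle at these three points gives $T\ge3\sigma-C/\ell^2$, which is (A).

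\emph{Case 2: one arc, say $I_3$, is shorter than $\ell$.} Choose a unit vector $\nu$ and $\beta\in\R$ such that $z\cdot\nu\le\beta$ on $I_1$ and $z\cdot\nu\ge\beta$ on $\partial B\setminus I_1$. Set $V(z):=U_{12}(z\cdot\nu-\beta)$ and $N:=\{r-1<|z|<r\}$. A line meets $B$ in length at most $2r$, and $N$ in length at most $C\sqrt r$. By Fubini's theorem,
\[
J(V,B)\le2\sigma r,\qquad J(V,N)\le C\sqrt r.
\]
Let $h:=a_1$ on $I_1$ and $h:=a_2$ on $\partial B\setminus I_1$. By \eqref{arcs}, $\int_{\partial B}|v-h|^2\le C\ell$. A strip of width one meets $\partial B$ in length at most $C\sqrt r$, so Lemma \ref{lem:U} gives $\int_{\partial B}(|V-h|^2+|\nabla V|^2)\le C\sqrt r$. Together with $T<3\sigma$, this shows that $\|v-V\|^2_{H^1(\partial B)}\le C\ell$. Now put
\[
w:=V+\psi,\qquad\psi(z):=(|z|-r+1)^+\,(v-V)\Big(\frac{rz}{|z|}\Big).
\]
Then $w=v$ on $\partial B$ and $w=V$ on $B\setminus N$. By \eqref{Wquad}, $W(w)\le C(W(V)+|\psi|^2)$. Hence
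\[
J(w,N)\le CJ(V,N)+C\|v-V\|^2_{H^1(\partial B)}\le C\ell,
\]
and (B) follows.
\end{proof}

\section{Localization of the junction}\label{sec:center}

On any disk $B$, the energy has a minimizer among $H^1$ maps equal to $g$ on $\partial B$. We take it with values in $\{|p|\le M\}$, since by (H1) the projection onto this ball does not increase the energy. It solves \eqref{eq} in $B$, and having bounded Laplacian and $C^2$ boundary values, it belongs to $C^1(\overline B)$ \cite[Section 8.11]{GT}.

We first choose the disk so that comparison remains possible across its boundary. The device is a penalization in the spirit of Ekeland's principle \cite{E}.

\begin{lemma}\label{lem:disk}
For every large $n$ there is a disk $\Omega_n$, with $B(0,n)\subset\Omega_n\subset B(0,12n)$, whose minimizer $u_n$, extended by $g$ to $\R^2$, has the following property. If a disk $B$ of radius $r$ meets $\Omega_n$, and $w$ is Lipschitz with $w=u_n$ on $\partial B$, then
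\begin{equation}\label{almost}
J(u_n,B)\le J(w,B)+\frac\sigma2r+1.
\end{equation}
\end{lemma}

\begin{proof}
For a disk $\Omega$ that contains $0$, let $\rho(\Omega)$ be its radius and let
\[
G(\Omega):=J(g,\Omega)-\min\{J(v,\Omega):\ v=g\text{ on }\partial\Omega\}.
\]
Since $3(1-\frac{\sqrt3}2)<0.41$, Lemma \ref{lem:g}(ii),(iii) give $0\le G\le0.41\,\sigma\rho+C$. The supremum of $G-\frac\sigma2\rho$ over all disks containing $B(0,n)$ is thus finite and at least $-\frac\sigma2n$. Let $\Omega_n$ come within $1$ of it. Then $0.09\,\sigma\rho(\Omega_n)\le\frac\sigma2n+C$, so $\rho(\Omega_n)\le6n$ for large $n$.

Given $B$ and $w$, extend $w$ by $u_n$ outside $B$. Because $B$ meets $\Omega_n$, both lie in a disk $\Omega'$ of radius $\rho(\Omega_n)+r$, and $w=g$ on $\partial\Omega'$. Hence
\[
J(g,\Omega')-J(w,\Omega')\le G(\Omega')\le G(\Omega_n)+\frac\sigma2r+1.
\]
As $G(\Omega_n)=J(g,\Omega')-J(u_n,\Omega')$, this is \eqref{almost}.
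\end{proof}

As in \cite{AG,SS}, the center is found by a topological argument. Here it is applied to local averages of the phases.

\begin{lemma}\label{lem:center}
There is $L_0=L_0(W)$ such that, for $L\ge L_0$ and $n$ large in terms of $L$, some disk $B(z_n,L)$ meets $\Omega_n$ and satisfies
\[
J(u_n,B(z_n,L))>\frac{13}5\sigma L.
\]
\end{lemma}

\begin{proof}
Consider the continuous vector field $Z(z):=\fint_{B(z,L)}\Phi(u_n)$. Suppose that $B(z,L)$ misses $\Omega_n$, and let $y\in B(z,L)\cap D_i$. Then $|y|\ge n$, so $\Phi(u_n(y))=\Phi(g(y))$ is a positive multiple of $b_i$ by Lemma \ref{lem:g}(i). Also $b_i\cdot z>\frac12|y|-L>0$. Therefore $Z(z)\cdot z>0$. This applies in particular to all large $|z|$, so by Brouwer's theorem $Z$ has a zero $z_n$. It also shows that $B:=B(z_n,L)$ meets $\Omega_n$.

Put $\varphi_i:=f_i\circ u_n$ and $E:=J(u_n,B)$. The equation $Z(z_n)=0$ says that the three averages $\fint_B\varphi_i$ are equal. Since $\sum_i\varphi_i\le1$, each is at most $\frac13$. By \eqref{Wquad} and \eqref{fquad}, $\sum_i\varphi_i^2\ge1-CW(u_n)$. Using \eqref{MM}, Lemma \ref{lem:P} and $0\le\varphi_i\le1$, we get
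\begin{align*}
\frac E{2\sigma L}&\ge\frac1{4L}\sum_i\int_B|\nabla\varphi_i|\ge\sum_i\fint_B\fint_B|\varphi_i(x)-\varphi_i(y)|^2\,dx\,dy\\
&=2\sum_i\bigg(\fint_B\varphi_i^2-\Big(\fint_B\varphi_i\Big)^2\bigg)\ge\frac43-\frac{CE}{L^2}.
\end{align*}
Thus $(1+C/L)E\ge\frac83\sigma L$, and the claim follows because $\frac83>\frac{13}5$.
\end{proof}

We now fix $L=L(W)\ge\max\{L_0,2\}$ so that, with the constant of Proposition \ref{prop:alt},
\begin{equation}\label{L}
\frac52\sigma r+Cr^{2/3}+1\le\frac{13}5\sigma r\quad\text{and}\quad3\sigma-Cr^{-4/3}\ge\frac{13}5\sigma\qquad\text{for }r\ge L.
\end{equation}

\begin{proposition}\label{prop:est}
For large $n$, the map $v=u_n(z_n+\cdot)$ satisfies \eqref{energy}, \eqref{rate} and
\begin{equation}\label{circle}
T(r):=\cA(v,\partial B(0,r))\ge3\sigma-Cr^{-4/3}\qquad\text{for }r\ge L,
\end{equation}
with constants independent of $n$. Moreover, $z_n/n\to0$.
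\end{proposition}

\begin{proof}
\emph{Step 1: the action on circles.} The function $E(r):=J(v,B(0,r))$ is locally Lipschitz, and for a.e. $r$
\begin{equation}\label{Eprime}
E'(r)=T(r)+\frac12\int_{\partial B(0,r)}|\partial_rv|^2.
\end{equation}
Let $[L,r_1)$ be the maximal interval on which $E(r)>\frac{13}5\sigma r$. It is nonempty by Lemma \ref{lem:center}. On this interval \eqref{almost} and \eqref{L} exclude (B) of Proposition \ref{prop:alt}, so (A) holds. By \eqref{L} and \eqref{Eprime}, $E(r)-\frac{13}5\sigma r$ is then nondecreasing there. Hence $r_1=\infty$, which proves \eqref{circle}.

\emph{Step 2: the energy.} With $C$ as in \eqref{circle}, put $H(r):=E(r)-3\sigma r-3Cr^{-1/3}$. By \eqref{Eprime},
\[
H'(r)\ge\frac12\int_{\partial B(0,r)}|\partial_rv|^2\ge0\qquad\text{for a.e. }r\ge L.
\]
Once $r$ is so large that $B(z_n,r)\supset\Omega_n$, minimality and Lemma \ref{lem:g}(ii) give $E(r)\le J(g,B(z_n,r))\le3\sigma r+C$. Since also $H(L)\ge-C$, monotonicity yields $|H|\le C$ on $[L,\infty)$. This proves \eqref{energy} for $r\ge L$, together with
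\begin{equation}\label{radial}
\int_{|z|>L}|\partial_rv|^2\,dz\le C.
\end{equation}

\emph{Step 3: integration along rays.} Let $r\ge L$ and $\xi\in\Sp^1\cap D_i$. By Lemma \ref{lem:g}(i), $v(s\xi)\to a_i$ as $s\to\infty$. So \eqref{fquad} and \eqref{MM} give
\[
|v(r\xi)-a_i|^2\le C\big(1-f_i(v(r\xi))\big)\le C\int_r^\infty\sqrt{W(v(s\xi))}\,|\partial_sv(s\xi)|\,ds.
\]
Summing \eqref{energy} over dyadic annuli shows that $\int_{|z|>r}W(v)|z|^{-2}\,dz\le C/r$. We integrate in $\xi$ and use \eqref{radial}:
\[
\int_{\Sp^1}|v(r\xi)-u_0(\xi)|^2\,d\xi\le C\Big(\int_{|z|>r}\frac{W(v)}{|z|^2}\Big)^{1/2}\Big(\int_{|z|>r}|\partial_rv|^2\Big)^{1/2}\le Cr^{-1/2}.
\]
This is \eqref{rate}. For $r<L$, both \eqref{energy} and \eqref{rate} hold after enlarging $C$.

\emph{Step 4: the position of the center.} We have $|z_n|\le12n+L\le13n$. Let $p$ be a limit point of $z_n/n$. The circle $\partial B(z_n,30n)$ lies outside $\Omega_n$, where $u_n=g$. Taking $r=30n$ in \eqref{rate} and using Lemma \ref{lem:g}(i), we obtain
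\[
u_0(p+30\xi)=u_0(\xi)\qquad\text{for a.e. }\xi\in\Sp^1.
\]
Let $\{i,j,k\}=\{1,2,3\}$, and let $\xi$ tend to $-b_k$ from either side. It follows that $p-30b_k\in\overline{D_i}\cap\overline{D_j}\subset\R b_k$. Thus $p$ is parallel to every $b_k$, and $p=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:est}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Since $z_n/n\to0$, the maps $u_n(z_n+\cdot)$ minimize $J$ in $B(0,n/2)$ for large $n$. There they are uniformly bounded, and so are their Laplacians. By interior $C^{1,\alpha}$ estimates \cite[Section 8.11]{GT}, a subsequence converges in $C^1_{loc}(\R^2)$ to a solution $u$ of \eqref{eq} with $|u|\le M$ and $|\nabla u|\le C$. Minimality, \eqref{energy}, \eqref{rate} and \eqref{circle} all pass to the limit.

From now on $T(r):=\cA(u,\partial B(0,r))$. The function $T(r)-3\sigma+Cr^{-4/3}$ is nonnegative on $[L,\infty)$ by \eqref{circle}, and it is integrable there by \eqref{energy}. Consequently, for each $\delta>0$ and all sufficiently large $r$,
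\begin{equation}\label{good}
\text{there is }s\in[r,r+\delta]\text{ with }T(s)\le3\sigma+\delta.
\end{equation}

To prove the uniform convergence, fix a small $\delta$ and take $r$ and $s$ as in \eqref{good}. Consider the six arcs of $\Sp^1$ of length $\delta$ that have an endpoint on the triod. If $r$ is large, \eqref{rate} provides in each of them a point $\xi\notin\partial\cP$ with $d(u(s\xi),u_0(\xi))\le\delta$. The six points $s\xi$ cut $\partial B(0,s)$ into six arcs. The three that cross the triod have action at least $\sigma-2\delta$ each, which leaves at most $7\delta$ for the others. So $d(u,a_i)\le8\delta$ on the arc contained in $D_i$. By \eqref{fquad} and the gradient bound, $|u(r\xi)-u_0(\xi)|\le C\sqrt\delta$ for all $\xi\in\Sp^1$ at angular distance more than $\delta$ from the triod. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
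The assertions become weaker as $\gamma$ grows, so we may assume $\gamma<\frac12\min_{i\ne j}|a_i-a_j|$. Let $u$ be the solution just constructed.

By \eqref{good}, for every large $r$ there is $s\in[r,r+1]$ with $T(s)\le\frac72\sigma$. Let $I_1,I_2,I_3$ be the arcs of $\partial B(0,s)$ given by Lemma \ref{lem:arcs}. Call a point of $I_i$ \emph{bad} if $|u-a_i|>\gamma$ there. By \eqref{arcs}, the bad points have total length less than $\Lambda:=C/\gamma^2$. For large $r$, Theorem \ref{thm:est} gives, for each $i$, an arc of length $2\Lambda$ on which $|u-a_i|\le\gamma$. The points of this arc outside $I_i$ are bad, so $I_i$ is longer than $\Lambda$.

In particular, $I_1$ and $I_2$ have a common endpoint. The arcs of length $\Lambda$ on either side of it contain points that are not bad. We thus find on $\partial B(0,s)$ a point $Q$ with $|u(Q)-a_2|\le\gamma$, within distance $2\Lambda$ of a point where $|u-a_1|\le\gamma$. The arcs $I_1$ and $I_3$ give a point $R$ with the same properties for $a_3$.

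Choose $C_0\ge\max\{1,2\Lambda\}$ so large that all this applies for $r\ge C_0$, and that $|u(tb_1)-a_1|\le\gamma$ for $t\ge C_0$. Since $u$ was fixed once $W$ was given, $C_0$ depends only on $\gamma$ and $W$. Let $Q_j$ be the point $Q$ obtained for $r=14jC_0$, and let $R_j$ be the point $R$ obtained for $r=(14j+7)C_0$. The moduli of any two of these points differ by at least $7C_0-1\ge6C_0$, and $|Q_j|,|R_j|\le(14j+8)C_0$.

Finally, move the origin to $C_0b_1$. Then (a) holds with $P(r)=rb_1$. Properties (b) and (c) hold because $14j+9\le32j$. The convergence $u(r\xi)\to u_0(\xi)$, uniform on compact subsets of $\Sp^1\setminus\partial\cP$, is unaffected by a translation. As $u$ is bounded, it implies both assertions of (d).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:g}}\label{app}

Test maps of this kind appear in \cite{F,AG}. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ put
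\[
\nu_k:=\frac{b_j-b_i}{\sqrt3},\qquad V_k(z):=U_{ij}(z\cdot\nu_k),\qquad K_k:=\{z:\ z\cdot b_i\ge0,\ z\cdot b_j\ge0\}.
\]
Here $\nu_k$ is the unit normal to $b_k$ that points from $D_i$ into $D_j$, and $K_k$ is the cone of half-angle $\frac\pi6$ about $-b_k$. Let $\{\eta_k\}$ be a smooth partition of unity on $\Sp^1$ subordinate to the half-circles $\{\xi\cdot b_k<0\}$. Let $\zeta:\R^2\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$ for $|z|\ge1$. Define
\[
g(z):=\zeta(z)\sum_{k=1}^3\eta_k\Big(\frac z{|z|}\Big)V_k(z).
\]
Then $|g|\le M$, and $g=V_k$ on $K_k':=K_k\setminus B(0,1)$.

\emph{Proof of (i).} In $D_i$ only the two maps $V_k$ with $k\ne i$ contribute. Lemma \ref{lem:U} therefore gives
\[
|g-a_i|+|\nabla g|\le Ce^{-c\dist(z,\partial D_i)}\qquad\text{in }D_i.
\]
Outside the three cones, $\dist(z,\partial\cP)\ge\frac12|z|$. So $f_i(g)>0$ in that part of $D_i$ for large $|z|$, and
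\begin{equation}\label{outside}
J\big(g,\R^2\setminus(K_1'\cup K_2'\cup K_3')\big)\le C.
\end{equation}
In $D_i\cap K_k'$ we have $f_i(g)>0$ by Lemma \ref{lem:U} and the normalization $\alpha(0)=\frac\sigma2$.

\emph{Proof of (ii).} Let $B=B(z_0,\rho)$ with $|z_0|<\rho$. The set $B\cap K_k$ lies in the strip $\{0\le-z\cdot b_k\le\rho-z_0\cdot b_k\}$, on which $V_k$ has energy $\sigma(\rho-z_0\cdot b_k)$. Sum over $k$, and use \eqref{outside} and $b_1+b_2+b_3=0$.

\emph{Proof of (iii).} We use $\Phi$ as a diffuse version of the paired calibration of Lawlor and Morgan \cite{LM}. By \eqref{MM}, $|\dv\Phi(v)|\le e(v)$ for every Lipschitz map $v$. By Lemma \ref{lem:U} and the triangle inequality, along $U_{ij}$ we have $f_k=0$ and $\frac\sigma2(f_j-f_i)=\alpha-\frac\sigma2$. Since $b_j\cdot\nu_k=-b_i\cdot\nu_k=\frac{\sqrt3}2$, this gives
\[
\Phi(U_{ij})\cdot\nu_k=\frac{\sqrt3}2\Big(\alpha-\frac\sigma2\Big),\qquad\text{and hence}\qquad\dv\Phi(V_k)=\frac{\sqrt3}2\,e(V_k).
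\]
If $v=g$ on $\partial B$, the divergence theorem and \eqref{outside} now yield
\[
J(v,B)\ge\int_B\dv\Phi(v)=\int_B\dv\Phi(g)\ge\frac{\sqrt3}2J(g,B)-C.
\]
This completes the proof. \qed

\end{document}
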